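\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
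\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Limits of $g$-vectors and hyperfinite families with applications to generic modules over wild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which families of generic modules over a finite-dimensional algebra are hyperfinite in the sense of Elek. Over an algebraically closed field, we prove that a family of modules is hyperfinite whenever $\dim\Hom(M,\tau M)$ is subquadratic in $\dim M$. It follows that the general modules in a sequence of $\tau$-regular components are hyperfinite exactly when their number of parameters is subquadratic. The proof rests on a quantitative form of the fact that $\tau$-rigid modules are determined by their $g$-vectors, and on the numerical torsion pairs attached to a limit of $g$-vectors. An example built from property (T) shows that $\Hom(M,\tau M)$ cannot be replaced by $\Ext^1(M,M)$.
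\end{abstract}

\section{Introduction}

A family of finite-dimensional modules is hyperfinite if, after giving up an arbitrarily small proportion of the dimension, its members break into summands of bounded size. Elek \cite{Elek} brought this notion from the theory of graph limits to representation theory. He proved that the family of all modules over a string algebra is hyperfinite and that this fails for the wild Kronecker algebras, and he conjectured that the property characterises tame algebras. Eckert proved it for path algebras of extended Dynkin quivers \cite{Eck1}, and used dimension expanders to show that it fails for finitely controlled wild algebras \cite{Eck2}.

Over a wild algebra both kinds of behaviour occur. For example, the preprojective and the preinjective modules over a generalised Kronecker algebra are hyperfinite \cite{Eck2}. This leads to the problem of locating the boundary between the two. The basic case is that of generic modules: the general representations of a quiver and, for an arbitrary algebra, the general modules in the $\tau$-regular components of Geiss, Leclerc and Schr\"oer \cite{GLS}. These are the cokernels of general maps between projective modules \cite{DF,Pla}, and they include all $\tau$-rigid modules \cite{AIR}. To our knowledge, no criterion for their hyperfiniteness was available for wild algebras. The purpose of this paper is to give one.

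To see what is involved, consider the quiver with two vertices and three parallel arrows, and put $\alpha=(3+\sqrt5)/2$. A general representation of dimension vector $(x,y)$ with $y>\alpha x$ is preprojective. Its summands are exceptional, so they have very sparse bases by a theorem of Ringel \cite{Ringel}. If instead $y=\lfloor \alpha x-x^{2/3}\rfloor$ with $x$ large, then a general representation is a brick depending on about $x^{5/3}$ parameters, and it has no basis with a linear number of non-zero structure constants. Nevertheless, these representations turn out to be hyperfinite.

Our main result applies to arbitrary modules, generic or not. Let $A$ be a finite-dimensional algebra over an algebraically closed field, and write $e(M)=\dim\Hom_A(M,\tau M)$.

\begin{theorem*}[\ref{ThmMain}]
Let $\M$ be a family of $A$-modules such that $e(M)/(\dim M)^2\to0$ as $\dim M\to\infty$ in $\M$. Then $\M$ is hyperfinite.
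\end{theorem*}

For generic modules the condition is also necessary, which solves the problem above. We denote by $c(\Z)$ the generic number of parameters of a component $\Z$ of a module variety.

\begin{theorem*}[\ref{ThmGeneric}]
Let $\Z_i$ be $\tau$-regular components of modules of dimension $d_i$, where $d_i\to\infty$. The general modules in the components $\Z_i$ form a hyperfinite family if and only if $c(\Z_i)/d_i^2\to0$.
\end{theorem*}

The first ingredient of the proof is an estimate in the metric $\dist$, which counts how many simple modules must be added or removed to pass from one module to another. It is known that a $\tau$-rigid module $M$ is determined by its $g$-vector $g^M$, see \cite{DK} and \cite[Theorem 5.5]{AIR}. We show that this statement is stable under perturbation.

\begin{theorem*}[\ref{ThmClose}]
Assume that $A$ is basic of dimension $a$. For all $A$-modules $M$ and $N$,
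\[
\dist(M,N)\leq 4a^2\bigl(\sqrt{e(M)}+\sqrt{e(N)}\bigr)+a\,\|g^M-g^N\|.
\]
\end{theorem*}

We follow the open orbit argument of Dehy and Keller \cite{DK}, in the setting of presentations developed by Derksen and Fei \cite{DF}. Our orbits are not open, but they have transversal slices consisting of maps of small rank. We find these slices by degenerating to a Borel-fixed subspace, as in the theory of generic initial ideals.

This estimate shows that a large member of $\M$ is close to a direct sum of small modules. Hyperfiniteness asks for more, since the small modules have to embed. To obtain the embeddings we pass to a limit $\theta$ of normalised $g$-vectors and use the numerical torsion pairs of \cite{BKT} near $\theta$. Their relation to presentations was studied by Asai and Iyama \cite{AI}. In Section \ref{SecLimit} we show that most of $\tau M$ is torsion-free for a fixed weight strictly above $\theta$. In Section \ref{SecHyp} we construct a filtration by torsion modules for the same weight, most of whose factors are small, and we split it approximately.

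Section \ref{SecApp} contains the applications. Besides the second theorem above, we prove that generic modules are hyperfinite along the closure of the $g$-vector fan, and we express the criterion for quivers in terms of the Tits form. We also construct rigid bricks which are not hyperfinite. Our results do not decide Elek's conjecture, which concerns all modules over an algebra. The proof is also not effective: it gives no bound on the size of the summands.

\section{Preliminaries}

\subsection{Notation}
Throughout, $k$ is an algebraically closed field and $A$ is a $k$-algebra of finite dimension $a$. Modules are finite-dimensional right modules, $D$ is the $k$-duality, $\nu$ is the Nakayama functor and $\hom(X,Y)=\dim\Hom_A(X,Y)$. A Morita equivalence changes dimensions by a bounded factor, so it affects neither hyperfiniteness nor subquadratic growth. We therefore assume that $A=P_1\oplus\dots\oplus P_n$ is basic. Then simple modules have dimension one, and indecomposable projective or injective modules have dimension at most $a$.

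We identify $K_0(\operatorname{proj}A)\otimes_{\mathbb Z}\mathbb R$ with $\mathbb R^n$ using the basis $[P_1],\dots,[P_n]$, and we put $\|\theta\|=\max_i|\theta_i|$. A vector $\theta$ defines the additive function $\theta(X)=\sum_i\theta_i\hom(P_i,X)$, and $|\theta(X)|\leq\|\theta\|\dim X$. The vector $\one=[A]$ satisfies $\one(X)=\dim X$.

\subsection{Presentations}
A \emph{presentation} is a map $f\colon P^{-1}\to P^0$ between projective modules. Its class is $[f]=[P^0]-[P^{-1}]$. For every module $X$, the isomorphism $D\Hom_A(P,X)\simeq\Hom_A(X,\nu P)$ gives an exact sequence
\[
0\to\Hom_A(\Coker f,X)\to\Hom_A(P^0,X)\to\Hom_A(P^{-1},X)\to D\Hom_A(X,\Ker\nu f)\to0,
\]
compare \cite[Proposition 2.4]{AIR}. The last term contains $\Ext^1_A(\Coker f,X)$, so
\begin{equation}\label{EqExt}
\Hom_A(X,\Ker\nu f)=0\quad\text{implies}\quad\Ext_A^1(\Coker f,X)=0.
\end{equation}
Following \cite{DF}, let $e(f)$ be the codimension of the subspace
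\[
T_f=\End_A(P^0)f+f\End_A(P^{-1})\subseteq\Hom_A(P^{-1},P^0).
\]
Equivalently, $e(f)$ is the dimension of $\Hom(f,f[1])$ in the homotopy category. It is upper semicontinuous in $f$, and it is unchanged by adding an identity map to $f$ as a direct summand. Taking $X=\Coker f$ above gives $e(f)=\hom(\Coker f,\Ker\nu f)$.

If $f$ is a minimal presentation of $M$, then $\Ker\nu f=\tau M$ and $e(f)=e(M)$. The class $g^M=[f]$ is the \emph{$g$-vector} of $M$, and
\begin{equation}\label{EqAR}
g^M(X)=\hom(M,X)-\hom(X,\tau M).
\end{equation}
Here $P^0$ has at most $\dim M$ indecomposable summands and $P^{-1}$ has at most $a\dim M$. Hence
\begin{equation}\label{EqSize}
\|g^M\|\leq a\dim M\quad\text{and}\quad\dim\tau M\leq a^2\dim M.
\end{equation}

\subsection{Numerical torsion pairs}
By \cite[Section 3.1]{BKT}, every $\theta\in\mathbb R^n$ defines two torsion pairs $(\overline\T_\theta,\F_\theta)$ and $(\T_\theta,\overline\F_\theta)$. A module lies in $\overline\T_\theta$, respectively $\T_\theta$, if $\theta$ is non-negative, respectively positive, on all of its non-zero quotients. It lies in $\overline\F_\theta$, respectively $\F_\theta$, if $\theta$ is non-positive, respectively negative, on all of its non-zero submodules.

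The modules in $\overline\T_\theta\cap\overline\F_\theta$ are called \emph{$\theta$-semistable} \cite{King}. They form an exact abelian subcategory. Its simple objects are the \emph{$\theta$-stable} modules, and each of them has endomorphism ring $k$.

\subsection{Hyperfinite families}
We call a module \emph{$L$-bounded} if it is a direct sum of modules of dimension at most $L$.

\begin{definition}[\cite{Elek}]
A family $\M$ of modules is \emph{hyperfinite} if for every $\varepsilon>0$ there is a number $L$ such that each $M\in\M$ has an $L$-bounded submodule of codimension at most $\varepsilon\dim M$.
\end{definition}

We will produce such submodules from maps with small kernel and cokernel.

\begin{lemma}\label{LemClean}
Let $\varphi\colon Z\to M$ be a homomorphism with $Z$ an $L$-bounded module. Then $M$ has an $L$-bounded submodule of codimension at most $\dim\Coker\varphi+a\dim\Ker\varphi$.
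\end{lemma}

\begin{proof}
We use induction on $\dim\Ker\varphi$, the case of a monomorphism being clear. Write $Z=\bigoplus_j Z_j$ with $\dim Z_j\leq L$, and let $S\subseteq\Ker\varphi$ be simple. The image of $S$ in some $Z_j$ is non-zero, so there is a map from $Z_j$ to the injective envelope of $S$ which does not vanish on this image. Replace $Z_j$ by the kernel of that map. The new source is $L$-bounded, has codimension at most $a$ in $Z$, and does not contain $S$. Thus the dimension of the kernel drops, while that of the cokernel grows by at most $a$.
\end{proof}

\subsection{A metric on modules}
Two modules are \emph{adjacent} if one of them is the middle term of a short exact sequence whose end terms are the other one and a simple module, in either order. Let $\dist(M,N)$ be the length of a shortest chain of adjacent modules from $M$ to $N$. This metric is subadditive on direct sums, and $|\dim M-\dim N|\leq\dist(M,N)$. For every homomorphism $\varphi\colon M\to N$ we have $\dist(M,N)\leq\dim\Ker\varphi+\dim\Coker\varphi$.

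\begin{lemma}\label{LemCommon}
Let $\dist(M,N)\leq r$. Then some module embeds in both $M$ and $N$ with codimension at most $ar$. Dually, $M$ and $N$ have a common quotient such that both kernels have dimension at most $ar$.
\end{lemma}

\begin{proof}
Suppose first that $M$ and $N$ are adjacent. If one is a maximal submodule of the other, there is nothing to prove. If $N=M/S$ with $S$ simple, take the kernel of a map from $M$ to the injective envelope of $S$ which is non-zero on $S$. It has codimension at most $a$ and embeds in $N$. For a longer chain, intersect the common submodules inside the intermediate terms; the codimensions at most add. The second statement follows by applying $D$.
\end{proof}

\begin{lemma}\label{LemTau}
There is a constant $\lambda$, depending only on $A$, such that $\dist(\tau M,\tau N)\leq\lambda\dist(M,N)$ for all $M$ and $N$.
\end{lemma}

\begin{proof}
Put $\beta_j(X)=\dim\Ext^j_A(X,A/\rad A)$. This is the number of indecomposable summands in the $j$-th term of a minimal projective resolution of $X$. Let $b$ be the maximum of $\beta_j(S)$ over simple modules $S$ and $j\leq2$.

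It suffices to treat a short exact sequence with middle term $M$ and end terms $N$ and a simple module $S$. In either order, the long exact sequence gives $\beta_1(N)\leq\beta_1(M)+b$. Let $f$ be the presentation of $M$ obtained by the horseshoe lemma from minimal presentations $f_N$ and $f_S$. Its source has at most $\beta_1(M)+2b$ indecomposable summands. Hence $\Ker\nu f\simeq\tau M\oplus\nu Q$, where $Q$ is projective with at most $2b$ indecomposable summands.

The sequence of presentations is split in each degree, so it stays exact under $\nu$. The snake lemma gives a map between $\Ker\nu f$ and $\tau N$ whose kernel and cokernel are subquotients of the terms of $\nu f_S$. Each has dimension at most $ab$. So $\lambda=4ab$ works.
\end{proof}

\section{Modules with close $g$-vectors}\label{SecClose}

The aim of this section is to bound the distance between two modules in terms of their $g$-vectors. We start with a statement in linear algebra.

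\begin{lemma}\label{LemSlice}
Let $U$ and $V$ be finite-dimensional vector spaces, and let $T\subseteq\Hom_k(V,U)$ be a subspace of codimension at most $e$. There is a subspace $W$ with $T+W=\Hom_k(V,U)$ all of whose elements have rank at most $2\sqrt e$.
\end{lemma}

\begin{proof}
Put $r=\lfloor\sqrt e\rfloor$. Choose bases, and let $W_0$ be the space of matrices supported in the union of the first $r$ rows and the first $r$ columns. Its elements have rank at most $2r$. Let $G=\GL(U)\times\GL(V)$. We claim that $T+\gamma W_0=\Hom_k(V,U)$ for some $\gamma\in G$.

Suppose not, and pass to annihilators in the dual space. The subspaces $K$ with $\dim K=\dim T^\perp$ and $K\cap\gamma W_0^\perp\neq0$ for all $\gamma\in G$ form a closed $G$-stable subset of a Grassmannian. It is non-empty, as it contains $T^\perp$. By Borel's fixed point theorem \cite[Theorem 10.4]{Borel}, every Borel subgroup of $G$ has a fixed point $K$ in this subset.

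The matrix coordinates $x_{ij}$ have distinct weights under the diagonal torus. Thus, for a suitable pair of triangular subgroups, $K$ is spanned by some of the $x_{ij}$, and $x_{ij}\in K$ implies $x_{i'j'}\in K$ for all $i'\leq i$ and $j'\leq j$. The space $W_0^\perp$ is spanned by the $x_{ij}$ with $i,j>r$. Since $K$ meets it non-trivially, $K$ contains one of these coordinates. Then $\dim K\geq(r+1)^2>e$, a contradiction.
\end{proof}

\begin{proposition}\label{PropOpen}
Let $f\colon P^{-1}\to P^0$ be a presentation. For all $h$ in a dense open subset of $\Hom_A(P^{-1},P^0)$ we have $\dist(\Coker f,\Coker h)\leq4a^2\sqrt{e(f)}$.
\end{proposition}

\begin{proof}
Write $P^{-1}=\bigoplus_iV_i\otimes P_i$ and $P^0=\bigoplus_jU_j\otimes P_j$. Choose bases of the spaces $\Hom_A(P_i,P_j)$; together they have $a$ elements. This decomposes $H=\Hom_A(P^{-1},P^0)$ as $H_1\oplus\dots\oplus H_a$, with each $H_s$ of the form $\Hom_k(V_i,U_j)$. An element of rank $\rho$ in $H_s$ has rank at most $a\rho$ as a linear map $P^{-1}\to P^0$.

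Let $T_s$ be the projection of $T_f\cap(H_1\oplus\dots\oplus H_s)$ to $H_s$. Its codimension is at most $e(f)$, so Lemma \ref{LemSlice} provides a subspace $W_s$ with $T_s+W_s=H_s$. Put $W=\bigoplus_sW_s$. Induction on $s$ shows that $T_f+W=H$. Every element of $W$ has rank at most $2a^2\sqrt{e(f)}$.

The morphism
\[
\Aut_A(P^0)\times W\times\Aut_A(P^{-1})\longrightarrow H,\qquad(u,w,v)\longmapsto u(f+w)v,
\]
has a smooth source, and its differential at $(1,0,1)$ has image $T_f+W=H$. So its image contains a dense open set. For $h$ in this set, $\Coker h\simeq\Coker(f+w)$ for some $w\in W$. Both $\Coker f$ and $\Coker(f+w)$ map onto $P^0/(\Img f+\Img w)$, with kernels of dimension at most the rank of $w$. This gives the bound.
\end{proof}

\begin{theorem}\label{ThmClose}
For all modules $M$ and $N$,
\[
\dist(M,N)\leq4a^2\bigl(\sqrt{e(M)}+\sqrt{e(N)}\bigr)+a\,\|g^M-g^N\|.
\]
\end{theorem}

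\begin{proof}
By adding identity maps to minimal presentations of $M$ and $N$, we obtain presentations $P\to P'$ and $P\to P''$ with the same source. Then $[P']-[P'']=g^M-g^N$. So there is a projective module $R=P'\oplus Q'=P''\oplus Q''$ with $\dim Q'+\dim Q''\leq a\|g^M-g^N\|$.

The projections from $\Hom_A(P,R)$ to $\Hom_A(P,P')$ and to $\Hom_A(P,P'')$ are surjective linear maps. Hence there is $h\in\Hom_A(P,R)$ whose two images $h'$ and $h''$ lie in the open sets of Proposition \ref{PropOpen}. The module $\Coker h$ maps onto $\Coker h'$ and onto $\Coker h''$, with kernels of dimension at most $\dim Q'$ and $\dim Q''$. Now apply the triangle inequality.
\end{proof}

\section{Torsion pairs at a limit of $g$-vectors}\label{SecLimit}

In this section and the next one we work with a sequence of modules whose normalised $g$-vectors converge.

\begin{setup}\label{Set}
Let $M_1,M_2,\dots$ be non-zero modules, and put $d_i=\dim M_i$, $e_i=e(M_i)$ and $g_i=g^{M_i}$. Assume that $d_i\to\infty$, that $e_i/d_i^2\to0$ and that $g_i/d_i\to\theta\in\mathbb R^n$. Put
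\[
\delta_i=\frac{\sqrt{e_i}+\|g_i-d_i\theta\|+1}{d_i},
\]
so that $\delta_i>0$ and $\delta_i\to0$.
\end{setup}

The vector $\theta$ need not be rational, and it need not lie in the $g$-vector fan. We first record what Theorem \ref{ThmClose} says about the sequence.

\begin{lemma}\label{LemCauchy}
Suppose we are in Setup \ref{Set}, and fix $j$. For all sufficiently large $i$, with $m=\lfloor d_i/d_j\rfloor$,
\[
\dist(M_i,M_j^{m})\leq5a^2\delta_j\,md_j.
\]
\end{lemma}

\begin{proof}
We have $e(M_j^m)=m^2e_j$ and
\[
\|g_i-mg_j\|\leq\|g_i-d_i\theta\|+d_j\|\theta\|+m\|g_j-d_j\theta\|.
\]
By Theorem \ref{ThmClose}, the distance is at most $4a^2\delta_jmd_j+4a^2\delta_id_i+ad_j\|\theta\|$. After division by $md_j$, the last two terms tend to zero as $i\to\infty$.
\end{proof}

\begin{lemma}\label{LemFree}
Suppose we are in Setup \ref{Set}. Then $\tau M_i$ has a submodule which belongs to $\F_\theta$ and has codimension $o(d_i)$.
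\end{lemma}

\begin{proof}
We omit the index $i$. We first find a large submodule in $\overline\F_\theta$. For every submodule $X\subseteq\tau M$, Equation \eqref{EqAR} gives $g(X)\leq\hom(M,X)\leq e$. Together with \eqref{EqSize}, this yields
\begin{equation}\label{EqSub}
\theta(X)\leq(\delta^2+a^2\delta)d.
\end{equation}
Let $t$ be the torsion radical of $(\T_\theta,\overline\F_\theta)$, and put $Y_0=\tau M$. As long as $tY_l\neq0$, choose a map from $Y_l$ to an indecomposable injective module which is non-zero on $tY_l$, and let $Y_{l+1}$ be its kernel. Then $tY_{l+1}\subsetneq tY_l$. The process stops at some $Y=Y_s\in\overline\F_\theta$, of codimension at most $as$.

The quotients $tY_l/tY_{l+1}$, for $0\leq l<s$, have total dimension at most $a^2d$. The values of $\theta$ on them are positive and add up to $\theta(tY_0)$. Given $L$, the function $\theta$ takes finitely many values on modules of dimension at most $L$. Let $\gamma_L>0$ be a lower bound for the positive ones. Counting separately the quotients of dimension greater than $L$ and the others, and using \eqref{EqSub}, we get
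\[
\frac sd\leq\frac{a^2}{L}+\frac{\delta^2+a^2\delta}{\gamma_L}.
\]
Letting first $i$ and then $L$ tend to infinity shows that $s=o(d)$.

It remains to remove the non-zero submodules of $Y$ on which $\theta$ vanishes. Each of them is $\theta$-semistable, and so contains a $\theta$-stable submodule. Any map from a $\theta$-semistable module to $Y$ has $\theta$-semistable image. Hence the sum of all $\theta$-stable submodules of $Y$ has the form $\bigoplus_lB_l^{m_l}$, with the $B_l$ stable and pairwise non-isomorphic and $m_l\geq1$.

Since $\theta(B_l)=0$, Equation \eqref{EqAR} gives $\hom(M,B_l)\geq m_l-\|g-d\theta\|\dim B_l$. The inclusion $B_l^{m_l}\subseteq\tau M$ gives $m_l\hom(M,B_l)\leq e$. It follows that
\[
m_l\leq\sqrt e+\|g-d\theta\|\dim B_l\leq r\dim B_l=\hom(B_l,(DA)^r),\qquad\text{where }r=\lceil\delta d\rceil.
\]
For each $l$, choose $m_l$ linearly independent maps $B_l\to(DA)^r$. Together they define a map $\bigoplus_lB_l^{m_l}\to(DA)^r$ which is non-zero on every $\theta$-stable submodule. Extend it to $Y$ by injectivity. The kernel of the extension lies in $\overline\F_\theta$ and has no $\theta$-stable submodule, so it lies in $\F_\theta$. Its codimension in $\tau M$ is at most $a(s+r)=o(d)$.
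\end{proof}

The next step is to gain a margin in the weight which does not depend on $i$.

\begin{proposition}\label{PropMargin}
Suppose we are in Setup \ref{Set}, and let $\varepsilon>0$. There is $\sigma>0$ such that, for all sufficiently large $i$, the module $\tau M_i$ has a submodule in $\F_{\theta+\sigma\one}$ of codimension at most $\varepsilon d_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemFree}, there are an index $j$ and a submodule $Y\subseteq\tau M_j$ in $\F_\theta$ whose codimension $r$ satisfies $a(5a^2\lambda\delta_j+r/d_j)\leq\varepsilon$. The submodules of $Y$ have finitely many dimension vectors, so $Y\in\F_{\theta+\sigma\one}$ for some $\sigma>0$. For large $i$ and $m=\lfloor d_i/d_j\rfloor$, Lemmas \ref{LemTau} and \ref{LemCauchy} give
\[
\dist(\tau M_i,Y^m)\leq5a^2\lambda\delta_jmd_j+mr\leq\varepsilon d_i/a.
\]
By Lemma \ref{LemCommon}, some submodule of $\tau M_i$ of codimension at most $\varepsilon d_i$ embeds in $Y^m$. It therefore belongs to $\F_{\theta+\sigma\one}$.
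\end{proof}

Torsion-free submodules of $\tau M$ will be used through the following lemma.

\begin{lemma}\label{LemCover}
Let $(\T,\F)$ be a torsion pair. Suppose that $\tau M$ has a submodule $Y\in\F$ of codimension $r$. Then there is an epimorphism $Z\to M$ with kernel of dimension at most $ar$, such that $\Ext^1_A(Z,\T)=0$.
\end{lemma}

\begin{proof}
Let $f\colon P^{-1}\to P^0$ be a minimal presentation of $M$. The injective envelope of $\tau M/Y$ is $\nu Q$, where $Q$ is projective with at most $r$ indecomposable summands. The map $\tau M\to\nu Q$ extends to $\nu P^{-1}$, and the extension equals $\nu h$ for some $h\colon P^{-1}\to Q$. Put
\[
f'=\begin{pmatrix}f\\h\end{pmatrix}\colon P^{-1}\to P^0\oplus Q\quad\text{and}\quad Z=\Coker f'.
\]
Then $Z$ maps onto $M$, and the kernel is a quotient of $Q$. Moreover $\Ker\nu f'=Y\in\F$, so $\Ext^1_A(Z,\T)=0$ by \eqref{EqExt}.
\end{proof}

\section{Hyperfiniteness of almost $\tau$-rigid families}\label{SecHyp}

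In this section we prove the main result.

\begin{theorem}\label{ThmMain}
Let $\M$ be a family of modules. Suppose that, for every $\delta>0$, we have $e(M)\leq\delta(\dim M)^2$ for all $M\in\M$ of sufficiently large dimension. Then $\M$ is hyperfinite.
\end{theorem}

We need one more lemma. It replaces a filtration by modules which are nearly torsion with a filtration by torsion modules, without changing the factors much.

\begin{lemma}\label{LemFilt}
Let $(\T,\F)$ be a torsion pair with torsion radical $t$, and let
\[
0\to K\to E\to N^m\to0
\]
be an exact sequence with $\dim N=q$. For $S\subseteq\{1,\dots,m\}$, let $E_S\subseteq E$ be the preimage of the sum of the copies of $N$ indexed by $S$. Suppose that $0<\varepsilon\leq1$ and that $\dim(E_S/tE_S)\leq\varepsilon^2mq$ for all $S$. Then there is a chain $T_0\subseteq T_1\subseteq\dots\subseteq T_m$ of submodules of $E$, all in $\T$, with $T_0=tK$, $T_m=tE$ and
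\[
\sum_{p=1}^m\dist(T_p/T_{p-1},N)\leq5\varepsilon mq.
\]
\end{lemma}

\begin{proof}
For $s\in S$, put $Q_{S,s}=E_S/(tE_S+E_{S\setminus\{s\}})$. This is a quotient of the $s$-th copy of $N$, so the map $E_S\to\bigoplus_{s\in S}Q_{S,s}$ is surjective. It vanishes on $tE_S$. Hence, if $S$ is non-empty, some $s\in S$ satisfies $\dim Q_{S,s}\leq\varepsilon^2mq/|S|$.

Start with $S_m=\{1,\dots,m\}$ and remove such an element at each step. We obtain sets $S_0\subset\dots\subset S_m$ with $|S_p|=p$. Put $T_p=tE_{S_p}$ and $F_p=E_{S_p}/T_p$. The cokernel $Q_p$ of the natural map
\[
T_p/T_{p-1}\longrightarrow E_{S_p}/E_{S_{p-1}}\simeq N
\]
has dimension at most $\min(q,\varepsilon^2mq/p)$. Using the first bound for $p\leq\varepsilon m$ and the second for $p>\varepsilon m$, we get $\sum_p\dim Q_p\leq2\varepsilon mq$.

The kernel of the same map has dimension $\dim Q_p+\dim F_{p-1}-\dim F_p$. So the sum of the distances is at most $2\sum_p\dim Q_p+\dim F_0\leq5\varepsilon mq$.
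\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose that $\M$ is not hyperfinite. Then there are $\varepsilon_0>0$ and modules $M_i\in\M$ such that $M_i$ has no $i$-bounded submodule of codimension at most $\varepsilon_0\dim M_i$. In particular $\dim M_i>i$. By \eqref{EqSize}, after passing to a subsequence we are in Setup \ref{Set}. Put $C=12+a+a^3(5\lambda+1)$, and fix $0<\varepsilon\leq1$ with $C\varepsilon\leq\varepsilon_0$. We will find a number $L$ such that, for all large $i$, the module $M_i$ has an $L$-bounded submodule of codimension at most $C\varepsilon d_i$. This is a contradiction.

\emph{The choices.} Take $\sigma$ as in Proposition \ref{PropMargin}, and put $\eta=\theta+\sigma\one$. Let $t$ be the torsion radical of $(\overline\T_\eta,\F_\eta)$. Fix $j$ so large that, with $N=M_j$, $q=d_j$ and $\delta=\delta_j$, the following hold:
\begin{enumerate}
\item $\tau N$ has a submodule $Y\in\F_\eta$ of codimension at most $\varepsilon q$;
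\item $5a^3\delta\leq\varepsilon$ and $\delta^2+\delta+5a^3\|\theta\|\delta\leq\sigma\varepsilon^2$.
\end{enumerate}
Put $L=(2+a^2(\lambda+1))q$. Let $i$ be large enough for Lemma \ref{LemCauchy} to apply, and let $m=\lfloor d_i/q\rfloor$.

By Lemmas \ref{LemCauchy} and \ref{LemCommon}, the modules $M_i$ and $N^m$ have a common quotient with kernels of dimension at most $5a^3\delta mq$. Their pullback $E$ over this quotient fits into exact sequences
\[
0\to K\to E\to N^m\to0\quad\text{and}\quad0\to K'\to E\to M_i\to0,
\]
in which $K$ and $K'$ have dimension at most $5a^3\delta mq\leq\varepsilon mq$.

\emph{The filtration.} We check the hypothesis of Lemma \ref{LemFilt}. The module $F=E_S/tE_S$ is an extension of a quotient $Q$ of $N^m$ by a quotient of $K$. By \eqref{EqAR},
\[
g_j(Q)\geq-\hom(Q,\tau N)\geq-me_j,
\]
so $\theta(Q)\geq-(\delta^2+\delta)mq$. Condition (2) now gives $\theta(F)\geq-\sigma\varepsilon^2mq$. On the other hand $F\in\F_\eta$, so $\theta(F)+\sigma\dim F\leq0$. Hence $\dim F\leq\varepsilon^2mq$, as required.

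Let $T_0\subseteq\dots\subseteq T_m$ be the resulting chain. Put $X_p=T_p/T_{p-1}$ and $r_p=\dist(X_p,N)$, so that $\sum_pr_p\leq5\varepsilon mq$. Call $p$ \emph{good} if $r_p\leq q$. If $p$ is good, then $\dim X_p\leq2q$. Otherwise $\dim X_p\leq2r_p$.

\emph{The splitting.} Let $p$ be good. By Lemma \ref{LemTau} and condition (1), we have $\dist(\tau X_p,Y)\leq\lambda r_p+\varepsilon q$. By Lemma \ref{LemCommon}, the module $\tau X_p$ has a submodule in $\F_\eta$ of codimension at most $a(\lambda r_p+\varepsilon q)$. Lemma \ref{LemCover} provides an epimorphism $Z_p\to X_p$ with
\[
\dim Z_p-\dim X_p\leq a^2(\lambda r_p+\varepsilon q)\quad\text{and}\quad\Ext^1_A(Z_p,\overline\T_\eta)=0.
\]
In particular $\dim Z_p\leq L$. Since $T_{p-1}\in\overline\T_\eta$, the epimorphism lifts to a map $Z_p\to T_p$. These lifts define a map
\[
\varphi\colon\bigoplus_{p\text{ good}}Z_p\longrightarrow E.
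\]
For good $p$ the module $\Img\varphi\cap T_p$ maps onto $X_p$, so $\dim\Img\varphi\geq\sum_{p\text{ good}}\dim X_p$. Therefore
\begin{align*}
\dim\Ker\varphi&\leq\sum_{p\text{ good}}(\dim Z_p-\dim X_p)\leq a^2(5\lambda+1)\varepsilon mq,\\
\dim\Coker\varphi&\leq\dim(E/T_m)+\dim T_0+\sum_{p\text{ not good}}\dim X_p\leq12\varepsilon mq.
\end{align*}
Composing $\varphi$ with the epimorphism $E\to M_i$ does not enlarge the cokernel, and it increases the dimension of the kernel by at most $\varepsilon mq$. As $mq\leq d_i$, Lemma \ref{LemClean} gives an $L$-bounded submodule of $M_i$ of codimension at most $C\varepsilon d_i$.
\end{proof}

The theorem applies, for instance, to any family on which $e$ is bounded. This includes the $\tau$-rigid modules, and hence the modules in a preprojective or preinjective component of any algebra.

\section{Application: Generic modules and the $g$-vector fan}\label{SecApp}

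Let $\operatorname{mod}_d(A)$ be the variety of $A$-module structures on $k^d$. After choosing a basis of $A$, it is a closed subset of the space of $a$-tuples of $d\times d$ matrices. The orbits of $\GL_d$ are the isomorphism classes. For an irreducible component $\Z$, put
\[
c(\Z)=\dim\Z-\max_{M\in\Z}\dim(\GL_d\cdot M).
\]
The component is \emph{$\tau$-regular} if $e(M)=c(\Z)$ for all $M$ in a dense open subset of $\Z$. These components were introduced in \cite{GLS}, where they are called strongly reduced.

\begin{theorem}\label{ThmGeneric}
Let $\Z_i\subseteq\operatorname{mod}_{d_i}(A)$ be $\tau$-regular components with $d_i\to\infty$. The following are equivalent:
\begin{enumerate}
\item $c(\Z_i)/d_i^2\to0$;
\item there are dense open subsets $U_i\subseteq\Z_i$ whose union is a hyperfinite family;
\item there are dense subsets $U_i\subseteq\Z_i$ whose union is a hyperfinite family.
\end{enumerate}
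\end{theorem}

\begin{proof}
Theorem \ref{ThmMain} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). Fix $\varepsilon>0$, take the corresponding $L$, and write $\Z=\Z_i$ and $d=d_i$.

Consider a sequence $l_1,\dots,l_s$ of positive integers which are at most $L$ and whose sum lies between $(1-\varepsilon)d$ and $d$. Let $V$ be the space of $a$-tuples of matrices which preserve each of the first $s$ consecutive coordinate blocks of these sizes. Then $\dim V\leq a(Ld+\varepsilon d^2)$. There are finitely many such spaces, and every module in $U_i$ is isomorphic to a point of one of them. Since $\Z$ is irreducible and stable under $\GL_d$, the set $\GL_d\cdot(V\cap\Z)$ is dense in $\Z$ for some $V$. Its dimension is at most $\dim V$ plus the maximal dimension of an orbit in $\Z$. Hence $c(\Z)\leq a(Ld+\varepsilon d^2)$, and so $\limsup_ic(\Z_i)/d_i^2\leq a\varepsilon$. This proves (1).
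\end{proof}

To relate condition (1) to the $g$-vector fan, we use the following consequence of \cite[Theorem 1.2]{Pla}, in the form stated in \cite[Proposition 2.1]{MP}. For every $\tau$-regular component $\Z$ there are projective modules $P^{-1}$ and $P^0$ such that a general $f\in\Hom_A(P^{-1},P^0)$ is a minimal presentation of a module in $\Z$ and satisfies $e(f)=c(\Z)$. We write $g^\Z=[P^0]-[P^{-1}]$. By semicontinuity, $c(\Z)$ is the minimum of $e$ on $\Hom_A(P^{-1},P^0)$.

\begin{lemma}\label{LemShape}
Let $f$ be a presentation, and let $P^{-1}$ and $P^0$ be projective modules with $[f]=[P^0]-[P^{-1}]$. There is $f'\in\Hom_A(P^{-1},P^0)$ with $e(f')\leq e(f)$.
\end{lemma}

\begin{proof}
Let $R$ be the source of $f$. The direct sum of $f$ and the identity of $P^{-1}$ can be regarded as an element of $\Hom_A(P^{-1}\oplus R,P^0\oplus R)$. A general element $h$ of this space satisfies $e(h)\leq e(f)$, and its component $R\to R$ is invertible. So $h$ is isomorphic to $f'\oplus1_R$ for some $f'\colon P^{-1}\to P^0$.
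\end{proof}

The presentations with $e(f)=0$ are the two-term presilting complexes. The classes of the indecomposable summands of such a complex span a cone, and these cones form the \emph{$g$-vector fan} of $A$ \cite{DF,DIJ}. The vectors $[f]/\ell$, with $e(f)=0$ and $\ell$ a positive integer, are dense in its support.

\begin{corollary}\label{CorFan}
Let $\Z_i\subseteq\operatorname{mod}_{d_i}(A)$ be $\tau$-regular components with $d_i\to\infty$. Suppose that all accumulation points of the vectors $g^{\Z_i}/d_i$ lie in the closure of the $g$-vector fan. Then the conditions of Theorem \ref{ThmGeneric} hold. In particular, if the fan is dense, then the general modules in all $\tau$-regular components of $A$ form one hyperfinite family.
\end{corollary}

\begin{proof}
The vectors $g^{\Z_i}/d_i$ are bounded by \eqref{EqSize}. So it suffices to check condition (1) when they converge to a point $\theta$ in the closure of the fan. Given $\delta>0$, choose $f_0$ and $\ell$ with $e(f_0)=0$ and $\|[f_0]/\ell-\theta\|<\delta$. By Lemma \ref{LemShape}, we may assume that the two terms of $f_0$ have no common summand.

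Put $m=\lfloor d_i/\ell\rfloor$, and write $g^{\Z_i}-m[f_0]=[Q^0]-[Q^{-1}]$, where $Q^0$ and $Q^{-1}$ have no common summand. For large $i$, the classes of $Q^0$ and $Q^{-1}$ have norm at most $2\delta d_i$. The classes of the terms of $f_0^{\oplus m}$ have norm at most $(\|\theta\|+\delta)d_i$. Let $f$ be the direct sum of $f_0^{\oplus m}$ and the zero map $Q^{-1}\to Q^0$. Only maps starting in $Q^{-1}$ or ending in $Q^0$ contribute to $e(f)$. Since $\hom(P,P')\leq a\|[P]\|\|[P']\|$ for projective modules $P$ and $P'$, Lemma \ref{LemShape} gives
\[
c(\Z_i)\leq e(f)\leq4a\delta(\|\theta\|+2\delta)d_i^2.
\]
As $\delta$ is arbitrary, (1) follows. For the last statement, note that there are only finitely many components in each dimension.
\end{proof}

The fan is dense for tame algebras \cite{PY}. It is also dense for some wild algebras, such as the finite-dimensional Jacobian algebras of types $X_6$ and $X_7$ with non-degenerate potentials \cite{Yur}.

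For the path algebra of an acyclic quiver $Q$ we have $e(M)=\dim\Ext^1(M,M)$, and every component is $\tau$-regular. Let $q_Q$ be the Tits form. Recall that a Schur root is the dimension vector of a brick.

\begin{corollary}\label{CorQuiver}
Let $Q$ be an acyclic quiver.
\begin{enumerate}
\item The $\tau$-orbit of any indecomposable representation of $Q$ is hyperfinite.
\item Let $\mathbf d_i$ be Schur roots of total dimension $d_i\to\infty$. The bricks with these dimension vectors form a hyperfinite family if and only if $q_Q(\mathbf d_i)/d_i^2\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $e$ is constant on a $\tau$-orbit, which gives (1). The bricks of dimension vector $\mathbf d_i$ form a dense open subset of their component, and each of them satisfies $e=1-q_Q(\mathbf d_i)$. So (2) follows from Theorems \ref{ThmMain} and \ref{ThmGeneric}.
\end{proof}

\begin{example}
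Let $Q$ be the quiver from the introduction, so that $q_Q(x,y)=x^2-3xy+y^2$. A general representation of dimension vector $(x,y)\neq0$ is a brick if $q_Q(x,y)\leq0$, and is rigid otherwise \cite{Kac}. So its number of parameters is $\max(0,1-q_Q(x,y))$. By Theorem \ref{ThmGeneric}, the general representations of dimension vectors $(x_i,y_i)$, with $x_i+y_i\to\infty$, are hyperfinite exactly when the slopes $y_i/x_i$ have no accumulation point in the open interval $(\alpha^{-1},\alpha)$.
\end{example}

We finish by showing that, for algebras with relations, the vanishing of $\Ext^1(M,M)$ is not enough.

\begin{example}
Let $k=\mathbb C$ and $\Gamma=\SL_3(\mathbb Z)$. As $\Gamma$ is finitely presented, it has a finite symmetric generating set $S$, containing $1$, for which the valid relations $st=u$ with $s,t,u\in S$ are defining relations. Let $A$ be given by the quiver with arrows $x_s\colon1\to2$ and $y_s\colon2\to3$ for $s\in S$, and by the relations $x_sy_t=x_{s'}y_{t'}$ whenever $st=s't'$ in $\Gamma$.

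For a representation $V$ of $\Gamma$, let $\widetilde V$ be the $A$-module with $V$ at each vertex, on which $x_s$ and $y_s$ act as $s$. This identifies the finite-dimensional representations of $\Gamma$ with the $A$-modules on which $x_1$ and $y_1$ act bijectively. The latter form a full subcategory closed under extensions.

Let $V$ run through the irreducible representations of the groups $\SL_3(\mathbb F_p)$. They are unitary, and their dimensions $v$ are unbounded. The group $\Gamma$ has property (T), so $H^1(\Gamma,\End_{\mathbb C}V)=0$ by the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}. Thus each $\widetilde V$ is a brick with $\Ext^1_A(\widetilde V,\widetilde V)=0$. By a theorem of Lubotzky and Zelmanov \cite{LZ}, property (T) also gives a constant $\kappa>0$, independent of $V$, such that
\[
\dim\sum_{s\in S}Ws\geq(1+\kappa)\dim W\quad\text{for all subspaces }W\subseteq V\text{ with }\dim W\leq v/2.
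\]

Suppose that $N\subseteq\widetilde V$ is $L$-bounded of codimension at most $3\varepsilon v$, where $\varepsilon<\min(1,\kappa)/6$. Since $x_1$ acts injectively, every summand of $N$ has at least the same dimension at vertex $2$ as at vertex $1$. These differences add up to at most $3\varepsilon v$. Some sum of summands of $N$ has a space $W$ at vertex $1$ with $v/2-L\leq\dim W\leq v/2$, and its space at vertex $2$ contains $\sum_sWs$. Hence $\kappa(v/2-L)\leq3\varepsilon v$, which fails for large $v$. So the rigid bricks $\widetilde V$ do not form a hyperfinite family.
\end{example}

\end{document}
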